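\documentclass[12pt]{amsart}
\usepackage{amssymb}
\usepackage[margin=1.1in]{geometry}
\numberwithin{equation}{section}
\newtheorem{thm}[equation]{Theorem}
\newtheorem{lem}[equation]{Lemma}
\newtheorem{prop}[equation]{Proposition}
\theoremstyle{remark}
\newtheorem{rmk}[equation]{Remark}
\newcommand{\Z}{\mathbb Z}
\newcommand{\F}{\mathbb F}
\newcommand{\Q}{\mathbb Q}
\newcommand{\cP}{\mathcal P}
\newcommand{\vp}{v_1^{-1}\pi}

\begin{document}
\title[Cyclic Adams modules and $p$-compact groups]{Cyclic Adams modules and the homotopy of $p$-compact groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of Davis's determination of the $v_1$-periodic homotopy groups and the homotopy types of the exotic $p$-compact groups, for $p$ odd. Both are reduced to the cyclicity of $QK^1(X)$ as a module over one Adams operation. For the modular groups $X_{29}$, $X_{31}$ and $X_{34}$ we prove cyclicity by evaluating one character at an element of order $p$. A count of reflecting hyperplanes then replaces the machine calculations with invariant polynomials. We also correct the formula for $X_{31}$.
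\end{abstract}
\maketitle

\section{Introduction}

By the classification \cite{AGMV,AG}, an irreducible $p$-compact group $X=\Omega BX$ either comes from a Lie group or belongs to a known list of \emph{exotic} examples. Davis \cite{D} found the $v_1$-periodic homotopy groups of the exotic examples. For odd $p$ he also described their homotopy types in terms of Lie groups, in three cases by an argument of Harper. We reprove these results by hand.

Throughout, $p$ is odd, spaces are $p$-complete, and coefficients are the $p$-adic integers $\Z_p$ unless indicated. We write $\nu$ for the $p$-adic valuation and fix a positive integer $r$ generating $(\Z/p^2)^\times$. An exotic $X$ of rank $l$ with Weyl group $W$ is simply connected, and $H^*(BX)=\Z_p[x_1,\dots,x_l]^W$ is a polynomial ring on invariants $f_d$, indexed by their \emph{degrees}. The reflection lattice is determined by the rational representation. (See \cite[1.2 and \S\S11--12]{AGMV}.) Thus $H^*(X)$ is exterior on classes of dimensions $2e+1$, where $e=d-1$ runs over the \emph{exponents}. We denote by $X_j$ the $p$-compact group whose Weyl group is the Shephard--Todd group $G_j$.

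As in \cite{D}, there are four kinds of groups.
\begin{enumerate}
\item Lie groups, together with the Dwyer--Wilkerson space at the prime 2. For these, \cite{D} refers to earlier work, notably \cite{MNT,DSU,Dmem,DHHA,BD}, and so do we.
\item The exotic members of the infinite families 2 and 3. Apart from the dihedral groups $X(m,m,2)$ with $m\mid p+1$, these are covered by earlier splittings, quoted in \cite{D} and in Section \ref{inf}.
\item The exotic $X_j$, $4\le j\le34$, with $p\nmid|W|$, and also $X_{12}$ at $p=3$.
\item The modular groups $X_{29}$ and $X_{31}$ at $p=5$, and $X_{34}$ at $p=7$.
\end{enumerate}
The groups $X_7$, $X_{11}$ and $X_{19}$ have rank two and equal degrees, so each is a product of two spheres by the Hurewicz theorem. Call $X$ \emph{small} if it is any other group in (3) or (4), or one of the dihedral groups just mentioned. The exponents of a small group are distinct. A \emph{string} is the set $e_1<\dots<e_n$ of all exponents in one residue class mod $p-1$. The list of degrees in \cite{CE} shows that a small group has the following properties.
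\begin{equation}\label{range}
\begin{gathered}
\text{The rank is at most $p-1$, any two exponents differ by less than $p(p-1)$,}\\
\text{and every string has $e_1\ge n-1$.}
\end{gathered}
\end{equation}
All strings with $n>1$ are listed in Sections \ref{inf}--\ref{mod}. The results of \cite{D} for small groups take the following form.

\begin{thm}\label{groups}
Let $X$ be small and $t\in\Z$. If no exponent is congruent to $t$ mod $p-1$, then $\vp_{2t}(X)=\vp_{2t-1}(X)=0$. Otherwise let $e_1<\dots<e_n$ be the string congruent to $t$. Then $\vp_{2t}(X)\cong\vp_{2t-1}(X)\cong\Z/p^\mu$, where
\[
\mu=\begin{cases}
\max\limits_{1\le j\le n}\min\bigl(e_j,\ n+\nu(t-e_j)\bigr)&\text{if }e_1\ge n,\\[6pt]
\max\limits_{2\le j\le n}\min\bigl(e_j+1,\ e_1+\nu(t-e_j-c_jp^{e_j-e_1})\bigr)&\text{if }e_1=n-1.
\end{cases}
\]
Here $c_j=(e_j-e_1)\prod_{k\ne1,j}(e_1-e_k)/(e_j-e_k)$, and only its residue mod $p$ matters.
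\end{thm}

For $X_{29}$ at 5 the string is $3,7,11,19$, and the $c_j$ are $4,4,12$ mod 5. For $X_{34}$ at 7 it is $5,11,17,23,29,41$, and the $c_j$ are $12,18,18,12,24$ mod 7. This gives exactly \cite[4.9, 5.15]{D}. For $X_{31}$ at 5 and $t\equiv3$ mod 4 we obtain
\begin{equation}\label{31}
\mu=\max_{e\in\{7,11,19,23\}}\min\bigl(e,\ 4+\nu(t-e)\bigr).
\end{equation}

By \cite{MNT}, $SU(N)$ splits as a product with one factor for each string of its exponents $1,\dots,N-1$.

\begin{thm}\label{types}
\textup{(a)} A small group not of kind \textup{(4)} is homotopy equivalent to a product with one factor for each string. If $n=1$ the factor is $S^{2e_1+1}$. If $n>1$ it is the space $B(2e_1+1,\dots,2e_n+1)$, built from spheres with $\alpha_1$ attaching maps, that splits off $SU(e_n+1)$ when $e_1<p$, and off $F_4$ or $E_8$ otherwise.

\textup{(b)} At $p=5$, $X_{31}$ is homotopy equivalent to Wilkerson's factor $X_0(E_8)$ of $E_8$.

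\textup{(c)} At $p=5$ and $p=7$ respectively, there are homotopy fibrations
\[
X_{29}\to B^5_3(5)\to S^{31},\qquad X_{34}\to B^7_5(7)\to S^{71}.
\]
The total space is the factor of $SU(p(p-1))$ with exponents $\equiv-1$ mod $p-1$, and the fundamental class of the sphere pulls back to an exterior generator.
\end{thm}

Both theorems will be deduced from the next one.

\begin{thm}\label{cyclic}
If $X$ is small, then $QK^1(X)$ is a cyclic $\Z_p[\psi^r]$-module.
\end{thm}

A cyclic module is determined by its eigenvalues, so Theorem \ref{groups} follows by Lagrange interpolation (Section \ref{adams}). The main saving is in the modular cases (Section \ref{mod}). There \cite{D} expands the invariants, checks by machine that they generate, and finds integral $K$-theory generators degree by degree. For $X_{34}$ this takes 140 Maple programs, and further machine work extracts the groups. We use only that a certain vector lies off 30, 50 or 105 reflecting hyperplanes. The vector is suggested by the center of the subgroup $SU(p)$ in Aguad\'e's construction \cite{Ag}. We have not found this argument, or another hand calculation of these Adams modules, in the literature.

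In the other cases, cyclicity is a statement about $\cP^1$ due to Hemmi, Nishinobu and Ogi \cite{HNO}. Davis proves part of it and cites the hardest cases. Section \ref{nonmod} proves all of it, starting from the classical $p$th power argument that he also uses. Section \ref{htpy} obtains all the homotopy types from one uniqueness statement, in place of the unstable Adams spectral sequence and the primitive Postnikov systems of \cite{D}. It borrows the use of power maps from Cooke, Harper and Zabrodsky \cite{CHZ} and from Harper's argument in \cite[\S6]{D}. Splitting the generators off a suspension is a technique familiar from Cohen and Neisendorfer \cite{CN}; see \cite{HN} for related decompositions. No result proved in \cite{D} is used.

\begin{rmk}
References to \cite{D} are to the arXiv version dated October 25, 2007. We depart from its statements in three places. First, \eqref{31} replaces \cite[4.19]{D}, which lists groups of order $5^3$. That formula conflicts with $X_{31}\simeq X_0(E_8)$, since Davis's earlier calculation for $E_8$ \cite[1.1]{Dmem} gives precisely \eqref{31}. Second, at $p=19$ the entries for $X_{27}$ and $X_{30}$ in \cite[Table 3.2]{D} should be $B(23,59)\times S^{11}$ and $B(3,39)\times B(23,59)$. Third, five of the $B$-spaces in that table are factors of exceptional groups rather than of $SU(N)$.
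\end{rmk}

\section{Cyclic Adams modules}\label{adams}

Let $Y$ be simply connected, with $H^*(Y)$ exterior on finitely many generators of distinct odd dimensions. Define exponents and strings as above. Put $M(Y)=QK^1(Y)$ and $\psi=\psi^r$, with $\psi^k$ normalized to act on $K^1(S^{2e+1})$ as $k^e$. The skeletal filtration of $M(Y)$ has associated graded module $QH^*(Y)$, and $\psi$ acts on the piece of dimension $2e+1$ as $r^e$.

Different strings have different eigenvalues mod $p$, so $M(Y)$ has one direct summand for each string. The summand for $e_1<\dots<e_n$ has a basis $y_1,\dots,y_n$ lifting the cohomology generators, and
\[
\psi y_j=r^{e_j}y_j+b_jy_{j+1}+(\text{later terms}).
\]
Write $\sim$ for equality up to a factor in $1+p\Z_p$. For $a$ and $b$ in a fixed class mod $p-1$, the binomial theorem gives
\begin{equation}\label{lte}
r^a-r^b\sim\kappa(a-b),\qquad\text{where $\kappa$ is a constant with }\nu(\kappa)=1.
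\end{equation}

\begin{lem}\label{crit}
The following conditions on the summand belonging to a string are equivalent: \textup{(i)} it is cyclic over $\Z_p[\psi]$; \textup{(ii)} every $b_j$ is a unit; \textup{(iii)} $\prod_{j<n}(\psi-r^{e_j})$ acts nontrivially on it mod $p$. When they hold, we may choose $y_1$ arbitrarily among lifts of a generator and take $y_{j+1}=(\psi-r^{e_j})y_j$. The summand is then $\Z_p[\psi]/\prod_j(\psi-r^{e_j})$.
\end{lem}
\begin{proof}
Mod $p$, the operator $\psi-r^{e_1}$ is strictly triangular with subdiagonal entries $b_j$. Each condition says that it has a single Jordan block. The rest follows from Nakayama's lemma and the Cayley--Hamilton theorem.
\end{proof}

We call $Y$ \emph{cyclic} if these conditions hold for every string, or equivalently if $M(Y)$ is cyclic. We use two standard results.

The first is Adams's theorem \cite{A1} on the Chern character of a space without torsion. If $\operatorname{ch}y$ has leading term $a$, then $p$ times the term $2(p-1)$ dimensions higher is integral and reduces to $\pm\cP^1a$. By \eqref{lte}, when $e_{j+1}=e_j+p-1$ this gives
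\begin{equation}\label{P1}
b_j\text{ is a unit}\iff\cP^1\text{ is nonzero on }QH^{2e_j+1}(Y;\F_p).
\end{equation}

The second is Bousfield's theorem \cite[\S\S8--9]{Bo}. Let $X$ be a simply connected $H$-space with $K^*(X)$ exterior on a finitely generated free module $M=PK^1(X)$ on which $\psi^p$ is injective. Then $\vp_{2t}(X)$ and $\vp_{2t-1}(X)$ are Pontryagin dual to the cokernel and kernel of $\psi-r^t$ on $M/\psi^pM$. This applies to exotic $X$, with $M\cong M(X)$.

\begin{proof}[Proof of Theorem \ref{groups}, given Theorem \ref{cyclic}]
The operator $\psi-r^t$ is invertible on the summands whose strings are not congruent to $t$. Let $M$ be the remaining summand. As $M$ is cyclic, $\psi^p$ acts on it as a polynomial in $\psi$ of degree less than $n$. This polynomial takes the value $p^{e_j}$ at $r^{e_j}$. Hence Bousfield's cokernel is $\Z_p/(\Pi,\Lambda)$, where
\[
\Pi=\prod_j(r^t-r^{e_j}),\qquad \Lambda=\sum_jp^{e_j}L_j,\qquad
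L_j=\prod_{k\ne j}\frac{r^t-r^{e_k}}{r^{e_j}-r^{e_k}}\sim\prod_{k\ne j}\frac{t-e_k}{e_j-e_k}.
\]
The kernel has the same order, because $M/\psi^pM$ is finite. To see that it is cyclic, we may assume by periodicity that $t$ is not an exponent. The snake lemma then identifies it with the kernel of $\psi^p$ on the cyclic group $M/(\psi-r^t)M$.

It remains to evaluate $\mu=\min(\nu\Pi,\nu\Lambda)$. The $e_j$ are distinct mod $p$ by \eqref{range}. If $t\not\equiv e_j$ mod $p$ for all $j\ge2$, then $L_1$ is a unit and $\mu=\min(e_1,n+\nu(t-e_1))$.

Otherwise $s=\nu(t-e_j)>0$ for exactly one $j\ge2$. Then $\nu\Pi=n+s$, $L_j\sim1$, and $\nu L_k=s$ for $k\ne j$. Therefore $\Lambda=\Lambda'+\Lambda''$ with
\[
\Lambda'\sim p^{e_j},\qquad \Lambda''\sim-p^{e_1}(t-e_j)/c_j.
\]
If $e_1\ge n$, then $\Pi$ divides $\Lambda''$ and $\mu=\min(e_j,n+s)$. If $e_1=n-1$, then $\nu\Pi=\nu\Lambda''+1$. In that case $\mu=\min(e_j,e_1+s)$ unless $\Lambda'\sim-\Lambda''$. The exception occurs when $t-e_j\sim c_jp^{e_j-e_1}$, and gives $\mu=e_j+1$. These are the asserted values.
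\end{proof}

\section{The infinite families}\label{inf}

The members of family 3 are spheres, for which the calculation above applies with $n=1$. Family 2 consists of the groups $X(m,q,l)$ with $q\mid m$. When $m\mid p-1$, Castellana \cite{Ca} and Broto and M\o ller \cite[\S5]{BM} showed that $X(m,1,l)$ is the product of those factors of $SU(ml)$ whose degrees are divisible by $m$, and that
\[
X(m,q,l)\simeq X(m,1,l-1)\times S^{2lm/q-1}\qquad(q>1).
\]
As observed in \cite[\S2]{D}, their $v_1$-periodic groups can therefore be read off from \cite{DSU}.

For the dihedral groups, and in the next section, we work in $H^*(BX;\F_p)$ and write $D=\cP^1$. This is a derivation with $Dx_j=x_j^p$ and $D^p=0$. By \eqref{P1} and cohomology suspension, the coefficient $b_j$ between degrees $d$ and $d+p-1$ is a unit exactly when $Df_d$ is indecomposable.

\begin{lem}\label{power}
If $d'$ is a degree prime to $p$, then $f_{d'}^p$ lies in the ideal generated by all the $Df_c$. Suppose also that $d'=d+p-1$, and that $d$ is the only degree in its class mod $d'$. Then $Df_d$ is indecomposable.
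\end{lem}
\begin{proof}
The Adem relations give $d'f_{d'}^p=D(\cP^{d'-1}f_{d'})$, which proves the first claim. Setting the other generators to zero, we see that some $Df_c$ contains a pure power of $f_{d'}$. Then $d'\mid c+p-1$, so $c=d$ and the power is $f_{d'}$ itself.
\end{proof}

The degrees of $X(m,m,2)$ are 2 and $m$. If $m\mid p+1$, they are congruent mod $p-1$ only for $m=p+1$, and then the lemma applies. This proves Theorem \ref{cyclic} for these groups.

\section{The nonmodular individual cases}\label{nonmod}

We prove Theorem \ref{cyclic} for groups of kind (3). The table, read off from \cite{CE}, gives the \emph{degrees} in every string with more than one member. Shephard--Todd numbers are in bold.
\begin{center}\small
\begin{tabular}{r|l}
$p$&Groups and strings\\\hline
3&\textbf{12}: (6,8)\\
5&\textbf{8}: (8,12)\\
7&\textbf{5, 25}: (6,12);\quad\textbf{26}: (6,12,18);\quad\textbf{32}: (12,18,24,30);\quad\textbf{33}: (4,10), (6,12,18)\\
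11&\textbf{16}: (20,30);\quad\textbf{24}: (4,14);\quad\textbf{30}: (2,12), (20,30)\\
13&\textbf{10}: (12,24);\quad\textbf{26, 33}: (6,18);\quad\textbf{29}: (8,20);\quad\textbf{31}: (8,20), (12,24);\\
&\textbf{32}: (12,24), (18,30);\quad\textbf{34}: (6,18,30,42), (12,24)\\
17&\textbf{9, 31}: (8,24);\quad\textbf{29}: (4,20)\\
19&\textbf{14}: (6,24);\quad\textbf{20, 27, 32}: (12,30);\quad\textbf{30}: (2,20), (12,30);\\
&\textbf{34}: (6,24,42), (12,30)\\
29&\textbf{30}: (2,30)\\
31&\textbf{18}: (30,60);\quad\textbf{34}: (12,42)\\
37&\textbf{34}: (6,42)\\
41&\textbf{17}: (20,60)
\end{tabular}
\end{center}
Adjacent degrees $d<d'$ always satisfy $d'=d+p-1$ and $p\nmid d'$. So Lemma \ref{power} shows that $Df_d$ is indecomposable, except in the following three situations.

\medskip\noindent\emph{The group $G_{32}$, with $p=7$ and $d=12$.} By Lemma \ref{power}, the four elements $Df_c$ generate an ideal of height four, so none of them is zero. There are no decomposables of degree 18.

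\medskip\noindent\emph{The groups $G_{26}$ and $G_{33}$, with $p=7$ and $d=6$.} Suppose that $Df_6$ is decomposable. Then the generators other than $f_{12}$ and $f_{18}$ generate a $D$-stable ideal (compare \cite[3.11]{D}). In the quotient $\F_7[f_{12},f_{18}]$ we have $Df_{12}=\beta f_{18}$ and $Df_{18}=\gamma f_{12}^2$, with $c=\beta\gamma\ne0$ by Lemma \ref{power}. Put $u=f_{12}$. From $D^2u=cu^2$ we get
\[
D^5u=10c^2u^2Du,\qquad D^7u=20c^2(Du)^3+80c^3u^3Du\ne0.
\]
This contradicts $D^7=0$.

\medskip\noindent\emph{The group $G_{34}$, with $(p,d)=(13,6)$, $(19,6)$ or $(19,12)$.} The reflecting hyperplanes are defined by the $45+81$ forms
\[
x_j-\omega x_k\quad(j<k),\qquad (x_1+\omega_2x_2+\dots+\omega_6x_6)/\sqrt{-3}\quad(\omega_2\cdots\omega_6=1),
\]
where $\omega$ and the $\omega_j$ are cube roots of unity. The group permutes these forms up to sixth roots of unity \cite{CS}. Hence the sums $F_6$ and $F_{12}$ of their sixth and twelfth powers are invariant.

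At $(1,-1,0,0,0,0)$ the nonzero values of the forms, up to sixth roots of unity, are 2 (once) and 1 ($26+54$ times). So $F_6$ takes the value 144 there. At $(1,i,-1,-i,0,0)$ the nonzero values, up to twelfth roots of unity, are 2 (twice), 1 ($28+36$ times), and each of the three numbers $1+i\omega$ ($4+12$ times). As $\sum_\omega(1+i\omega)^{12}=3(2-924)$, the value of $F_{12}$ there is $-36000$.

The group contains $G(3,3,6)$. In characteristic zero or greater than 5, the invariant ring $A$ of this subgroup is polynomial on $x_1\cdots x_6$ and the power sums $s_3,s_6,s_9,s_{12},s_{15}$. Let $J=(s_3,s_6,s_{12},x_1\cdots x_6)$. The two evaluations give
\[
F_6\equiv72s_6+a\,x_1\cdots x_6,\qquad F_{12}\equiv-9000s_{12}+a's_3s_9\pmod{J^2}
\]
for some constants $a,a'$.

Now reduce mod $p$. We have $A/J=\F_p[\sigma_3,\sigma_5]$, where $\sigma_j$ is the $j$th elementary symmetric function of $x_1^3,\dots,x_6^3$. This ring vanishes in degrees 6, 12 and 21. So $J$ contains $s_{21}$, $f_6$ and $f_{12}$, and hence every decomposable $G_{34}$-invariant of degree at most 30. Modulo $J$,
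\[
DF_6\equiv432s_{p+5}\quad(p=13,19),\qquad DF_{12}\equiv-108000s_{30}\quad(p=19).
\]
Newton's identities give $s_{18}\equiv3\sigma_3^2$, $s_{24}\equiv8\sigma_3\sigma_5$ and $s_{30}\equiv5\sigma_5^2$. Thus $DF_d\notin J$ in all three cases. It follows that $DF_d$ is indecomposable, and so is $Df_d$.\qed

\section{The 5-primary and 7-primary modular cases}\label{mod}

We now prove Theorem \ref{cyclic} for the three groups of kind (4). Each has rank $l=p-1$. Its degrees have the form $k(p-1)$, so there is one string, and $W$ contains the scalar $(p-1)$st roots of unity. Put $w_k=k+1$ for $k\ne p$, and $w_p=p$. Let $N$ be the number of reflecting hyperplanes minus $\binom p2$.
\begin{center}
\begin{tabular}{c|c|l|l|c|c}
$W$&$p$&$k$&$w_k$&Hyperplanes&$N$\\\hline
$G_{29}$&5&$1,2,3,5$&$2,3,4,5$&40&30\\
$G_{31}$&5&$2,3,5,6$&$3,4,5,7$&60&50\\
$G_{34}$&7&$1,2,3,4,5,7$&$2,3,4,5,6,7$&126&105
\end{tabular}
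\end{center}
Write $k_0$ for the first value of $k$ in a row, and $k'$ for the value following $k$. The table shows that
\begin{equation}\label{num}
\nu(pN)=w_{k_0},\qquad w_{k'}=k+2,\qquad p+w_{k_0}>\max_kw_k.
\end{equation}

Let $m=4$ if $p=5$, and $m=3$ if $p=7$. In the usual coordinates \cite{ST,CS}, the reflecting hyperplanes are $x_j=\omega x_k$ and $\sum\omega_jx_j=0$, where $\omega$ and the $\omega_j$ are $m$th roots of unity and $\prod\omega_j=1$. For $G_{31}$ one also allows $\prod\omega_j=-1$ and adds the hyperplanes $x_j=0$. The reflections are unitary of order two.

\begin{lem}\label{z}
The vector $z=(1,\dots,1,2)\in\F_p^{\,l}$ lies on the reductions of exactly $\binom p2$ reflecting hyperplanes. Every homogeneous invariant of degree prime to $p$ vanishes at $z$.
\end{lem}
\begin{proof}
Since 2 is an $m$th root of unity mod $p$, there is one hyperplane $x_j=\omega x_k$ through $z$ for each pair $j<k$. A hyperplane $\sum\omega_jx_j=0$ through $z$ corresponds to a tuple $(\omega_jz_j)$ of $m$th roots of unity with sum 0 and product $2\prod\omega_j$. Up to order and a common factor, the tuples with sum 0 are
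\begin{gather*}
(1,1,1,2),\quad(1,1,4,4),\quad(1,2,3,4)\qquad(p=5),\\
(1,1,1,1,1,2),\quad(1,1,2,2,4,4)\qquad(p=7).
\end{gather*}
The first in each list has product 2, and the others have product $\pm1$. So there are $l$ such hyperplanes, one for each position of the 2. The total is $\binom l2+l=\binom p2$.

If $f$ is invariant, its differential $df_z$ is fixed by every reflection fixing $z$, and so kills the $(-1)$-eigenvector of that reflection. In the standard basis $\epsilon_j$, these eigenvectors include $\epsilon_j-2\epsilon_l$ for $j<l$, and $(1,\dots,1)$. The former span the kernel of $2x_1+\dots+2x_{l-1}+x_l$, and this form has the value $-3\ne0$ on the latter. Thus $df_z=0$, and Euler's identity gives $(\deg f)f(z)=0$.
\end{proof}

Let $T$ be the maximal torus. Then $K(BT)=\Z_p[\![u_1,\dots,u_l]\!]$ with $u_j=\exp(x_j)-1$, and $\psi^r\exp(v)=\exp(rv)$ for every linear form $v$ over $\Z_p$. By \cite{JO}, $K(BX)=K(BT)^W$. The Atiyah--Hirzebruch spectral sequence collapses, so this is a power series ring on elements
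\[
g_k=f_{k(p-1)}(u_1,\dots,u_l)+(\text{terms of higher degree}).
\]
If $I$ is its augmentation ideal, suspension identifies $I/I^2$ with $M(X)$, and $\psi^r/r$ with $\psi$.

Choose a $W$-invariant set $\Phi$ of linear forms, each nonzero mod $p$, which contains exactly $p-1$ defining forms for each reflecting hyperplane. These $p-1$ forms differ by roots of unity. Such a set is obtained by taking one orbit of forms for each orbit of hyperplanes. Put
\[
\chi=\sum_{v\in\Phi}\bigl(1-\exp(v)\bigr)\in I.
\]

\begin{thm}\label{chi}
The class of $\chi$ generates $M(X)$ over $\Z_p[\psi]$.
\end{thm}
\begin{proof}
Let $\zeta$ be a primitive $p$th root of unity. Define a continuous ring homomorphism $K(BT)\to\Z_p[\zeta]$, written $g\mapsto g(z)$, by $\exp(v)\mapsto\zeta^{v(z)}$. The value $g(rz)$ equals $(\psi^rg)(z)$. It is also the conjugate of $g(z)$ under $\zeta\mapsto\zeta^r$, which generates the Galois group. Since $rz$ lies in the $W$-orbit of $z$,
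\begin{equation}\label{fixed}
(\psi^rg)(z)=g(z)\in\Z_p\qquad\text{for all }g\in K(BX).
\end{equation}

We have $u_j(z)\equiv z_j(\zeta-1)$ mod $(\zeta-1)^2$, and $\nu(\zeta-1)=1/(p-1)$. So $\nu g_k(z)\ge k$, and by Lemma \ref{z} the inequality is strict unless $k=p$. The valuation is an integer or $\infty$ by \eqref{fixed}. Hence
\begin{equation}\label{bound}
\nu g_k(z)\ge w_k.
\end{equation}
We show by induction that equality holds.

A hyperplane contributes 0 to $\chi(z)$ if it passes through $z$, and $\sum_{a=1}^{p-1}(1-\zeta^a)=p$ otherwise. Thus $\chi(z)=pN$, which has valuation $w_{k_0}$. Expand $\chi$ as a series in the $g_k$. Every monomial other than $g_{k_0}$ has valuation greater than $w_{k_0}$ at $z$. So the coefficient of $g_{k_0}$ is a unit, and \eqref{bound} is an equality for $k_0$.

Suppose it is an equality for $k$, and that $k$ is not the last value. Give $g_j$ weight $j$. Then
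\[
\psi^rg_k-r^{k(p-1)}g_k=b\,g_{k'}+(\text{later generators})+(\text{products of weight}\ge k+1).
\]
Evaluate at $z$. By \eqref{fixed} the left side becomes $(1-r^{k(p-1)})g_k(z)$, of valuation
\[
1+\nu(k)+w_k=k+2=w_{k'}.
\]
On the right, the later generators have larger valuation. A product not involving $g_p$ has valuation at least its weight plus its number of factors, hence at least $k+3$. A product involving $g_p$ has valuation at least $p+w_{k_0}$, which exceeds $w_{k'}$ by \eqref{num}. Therefore $b\,g_{k'}(z)$ has valuation exactly $w_{k'}$. This forces equality in \eqref{bound} for $k'$, and it forces $b$ to be a unit.

So condition (ii) of Lemma \ref{crit} holds. Since the coefficient of $g_{k_0}$ in $\chi$ is a unit, we may take $y_1=\chi$.
\end{proof}

This completes the proofs of Theorems \ref{cyclic} and \ref{groups}.

\section{Homotopy types}\label{htpy}

Let $Y$ be as in Section \ref{adams}. Its \emph{rank} is its number of exponents. Call $Y$ a \emph{power space} if it has a self-map $f$ inducing multiplication by $r$ on $QH^*(Y;\F_p)$. If $Y$ is an $H$-space, its $r$th power map will do.

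\begin{prop}\label{unique}
Let $X$ be small. For each string $\sigma$ of $X$, let $B_\sigma$ be a cyclic power space whose set of exponents is $\sigma$. Then $X\simeq\prod_\sigma B_\sigma$.
\end{prop}

We need three lemmas. Say that a map from $Y$ to an odd sphere, or from an odd sphere to $Y$, is \emph{detected} if it is nonzero on $QH^*(-;\F_p)$.

\begin{lem}\label{tel}
If $Y$ is a power space of rank at most $p-1$, there is a map from $\Sigma Y$ to a simply connected space $C$ inducing an isomorphism $\widetilde H^{*+1}(C;\F_p)\to QH^*(Y;\F_p)$.
\end{lem}
\begin{proof}
Modulo longer products, $f^*$ multiplies products of $j$ generators by $r^j$. These scalars are distinct mod $p$ for $1\le j\le p-1$. So $f^*$ is diagonalizable on $\widetilde H^*(Y;\F_p)$, and its $r$-eigenspace maps isomorphically to the indecomposables. Using the suspension coordinate to add maps, form the self-map $\prod_{j=2}^{p-1}(\Sigma f-r^j)$ of $\Sigma Y$. Take $C$ to be its completed telescope.
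\end{proof}

\begin{lem}\label{fiber}
Let $p\ge5$, and let $Y$ be a power space of rank at most $p$ with a detected map $\rho\colon Y\to S=S^{2e+1}$. Then $\rho$ can be replaced by a detected map whose homotopy fiber is a power space.
\end{lem}

For any detected $\rho$ with fiber $F$, the ring $H^*(Y)$ is free over $H^*(S)$. The Eilenberg--Moore spectral sequence therefore shows that $H^*(F)$ is the quotient of $H^*(Y)$ by the generator pulled back from $S$.

\begin{proof}
For $p\ge5$, $S$ is a homotopy associative and homotopy commutative $H$-space \cite{A2}. By obstruction theory, $[Y,S]$ is a finitely generated $\Z_p$-module, and $[Y,S]\to H^{2e+1}(Y)$ has finite kernel. Let $G$ and $H$ be the summands of these two modules on which $f^*-r$ is nilpotent mod $p$. Decomposables of dimension $2e+1$ involve between 2 and $p-1$ generators, so $H$ maps isomorphically to $QH^{2e+1}(Y)\cong\Z_p$. Replace $\rho$ by its component in $G$, which is still detected.

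On $H$, $f^*$ is a scalar $\lambda\equiv r$ mod $p$. On $G$, the operator $\lambda^{-1}f^*-1$ has finite image and is nilpotent mod $p$, so it is nilpotent. It follows that $(\lambda^{-1}f^*)^q=1$ on $G$ for a large power $q$ of $p$. Thus $\rho\circ f^q\simeq\lambda^q\circ\rho$, and $f^q$ induces a self-map of the fiber. This acts on the indecomposables as $r^q\equiv r$ mod $p$.
\end{proof}

\begin{lem}\label{vanish}
Let $X$ be small and $e$ an exponent. Then $\pi_{2e}(X)=0$. If $e$ is first in its string, there is a detected map $S^{2e+1}\to X$.
\end{lem}
\begin{proof}
Let $Y$ be a power space of rank at most $p-1$ with largest exponent $a$. The top class of the space $C$ of Lemma \ref{tel} is induced by a map $C\to S^{2a+2}$. At odd primes $S^{2a+1}$ is a retract of $\Omega S^{2a+2}$, so we obtain a detected map
\[
Y\to\Omega C\to\Omega S^{2a+2}\to S^{2a+1}.
\]
By Lemma \ref{fiber} we may assume that its fiber is a power space. (For $p=3$ the fiber is a sphere or a point.) Starting from $X$, we can thus remove the exponents one at a time from the top. Let $F\to Y\to S^{2e+1}$ be the stage that removes $e$. Then $\pi_{2e}(Y)\cong\pi_{2e}(X)$, and there is an exact sequence
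\[
\pi_{2e+1}(Y)\xrightarrow{\ \deg\ }\Z_p\xrightarrow{\ \partial\ }\pi_{2e}(F)\to\pi_{2e}(X)\to0.
\]

Suppose that $e_1,\dots,e_c$ precede $e$ in its string. By \cite[13.4]{To}, if $a\ge1$ and $0<e-a<p(p-1)$, then $\pi_{2e}(S^{2a+1})$ is $\Z/p$ when $p-1$ divides $e-a$, and is zero otherwise. The space $F$ is built by fibrations from the spheres belonging to the exponents below $e$. So $|\pi_{2e}(F)|\le p^c$ by \eqref{range}.

On the other hand, a map $\alpha\colon S^{2e+1}\to Y$ induces $\alpha^*\colon M(X)\to K^1(S^{2e+1})=\Z_p$. Up to a unit, its degree is $\alpha^*y_{c+1}$. By Theorem \ref{cyclic} and Lemma \ref{crit},
\[
\alpha^*y_{c+1}=\prod_{j\le c}(r^e-r^{e_j})\cdot\alpha^*y_1\in p^c\Z_p.
\]
Hence the image of $\partial$ has order at least $p^c$. So $\partial$ is onto and $\pi_{2e}(X)=0$. If $c=0$, then $\pi_{2e}(F)=0$, so some $\alpha$ has degree one.
\end{proof}

\begin{proof}[Proof of Proposition \ref{unique}]
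Let $\sigma$ be $e_1<\dots<e_n$, and apply Lemma \ref{tel} to $B_\sigma$. The reduced cohomology of $C$ lies in the dimensions $2e_j+2$. Map the bottom sphere of $C$ to $BX$ by the adjoint of a detected map $S^{2e_1+1}\to X$. The obstructions to extending over $C$ have coefficients in the groups $\pi_{2e_j+1}(BX)=\pi_{2e_j}(X)$, which vanish by Lemma \ref{vanish}. We obtain
\[
\phi_\sigma\colon B_\sigma\to\Omega C\to\Omega BX=X,
\]
inducing an isomorphism on $QH^{2e_1+1}$. Both spaces are cyclic, so $\phi_\sigma^*$ carries a basis as in Lemma \ref{crit} to another such basis. Hence $\phi_\sigma$ induces an isomorphism on every $QH^{2e_j+1}$. The product of the maps $\phi_\sigma$ in the loop space $X$ is then an isomorphism on indecomposables, and so on cohomology. It is therefore a homotopy equivalence.
\end{proof}

\begin{proof}[Proof of Theorem \ref{types}]
Odd spheres and retracts of Lie groups are $H$-spaces. For these we need only check cyclicity.

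(a) Let $n>1$. If $e_1<p$, the string is also a string of $SU(e_n+1)$. There $\cP^1$ takes the generator of exponent $e_j$ to $e_j$ times the next. For $j<n$, the number $e_j+p$ is a degree of $X$ prime to $p$, so $p\nmid e_j$ and \eqref{P1} applies. The five remaining strings give $B(11,15)$ at 3 and $B(15,23)$ at 5, which are factors of $F_4$, and $B(23,35,47,59)$ at 7, $B(39,59)$ at 11 and $B(35,59)$ at 13, which are factors of $E_8$. See \cite{Ha} for the first and \cite[\S8]{MNT} for the others. In each of these spaces, $\cP^1$ connects successive generators.

(b) Wilkerson's splitting \cite[2.3]{Wi} is $E_8\simeq X_0(E_8)\times X_2(E_8)$. The first factor has exterior cohomology with exponents $7,11,19,23$, and the second has rational exponents $1,13,17,29$. Let $w\in W(E_8)$ be a regular element of order four, so that $w^2=-1$. Let $L$ be its $i$-eigenlattice in the 5-adic coroot lattice. By Springer's theorem \cite[4.2]{Sp}, the centralizer of $w$ acts faithfully on $L$ as a reflection group with degrees $8,12,20,24$; this is $G_{31}$.

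Each root $\alpha$ is orthogonal to $w\alpha$. The element $s_\alpha s_{w\alpha}$ commutes with $w$ and acts on $L$ as a reflection in $\ker(\alpha|_L)$. The form $\alpha|_L$ is nonzero mod 5, since it has the value 2 on $\alpha^\vee-iw\alpha^\vee$. The 60 sets $\{\pm\alpha,\pm w\alpha\}$ give distinct reflections. So the 240 roots restrict to a set $\Phi$ as in Section \ref{mod}, and the adjoint character restricts to $248-\chi$.

By \cite{Ho}, $QK^1(E_8)$ is the completed module of indecomposables of the representation ring. Restriction of characters to $L$ therefore gives a $\psi$-linear map $QK^1(E_8)\to M(X_{31})$, which is onto by Theorem \ref{chi}. Comparing eigenvalues, we see that it kills the summand coming from $X_2(E_8)$. So $M(X_0(E_8))\to M(X_{31})$ is a surjection of free modules of rank four. Hence it is an isomorphism, and $X_0(E_8)$ is cyclic.

(c) Let $E=p(p-1)-1$, and let $Y$ be the stated factor of $SU(E+1)$. Its exponents are $k(p-1)-1$ for $1\le k\le p$. These are the exponents of $X$ together with $a=p(p-2)$. For $p=5$ and 7, the Stiefel manifold $SU(E+1)/SU(a)$ is a product of spheres at $p$ \cite{Ya}. This supplies the detected map $\rho\colon Y\to S^{2a+1}$ used in \cite{D} to define the comparison space. As in \cite[\S6]{D}, we choose $\rho$ so that its fiber $F$ is a power space. Lemma \ref{fiber} provides such a choice, and any such choice will do.

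The Chern character embeds $M(SU(E+1))=\widetilde K(\mathbb CP^E)$ in $\Q_p[x]/(x^{E+1})$, with $\psi x^e=r^ex^e$. The component of $\exp(x)-1$ in $M(Y)$ is $\xi=\sum x^e/e!$, summed over the exponents of $Y$. Passing to $M(F)$ kills the eigenvector $x^a$ and takes $x^E=(\exp(x)-1)^E$ to the last basis element. Let $e$ run over the $p-2$ exponents of $F$ below $E$. Then, in $M(F)$,
\[
\prod_e(\psi-r^e)\,\xi=\frac{\prod_e(r^E-r^e)}{E!}\,x^E.
\]
The numerator and denominator both have valuation $p-2$. So $F$ is cyclic by Lemma \ref{crit}(iii), and $F\simeq X$ by Proposition \ref{unique}.
\end{proof}

\end{document}
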